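\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\spz}{\operatorname{sp}}
\newcommand{\knum}{K_0^{\operatorname{num}}}

\begin{document}

\title{Toric surfaces from exceptional sequences on arbitrary surfaces}
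\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perling attached a toric surface with Wahl singularities to each numerically exceptional sequence of maximal length $n$ on a surface with $\chi(\OO_X)=1$ and $K_X^2=12-n$. We extend this to sequences of any length on any smooth projective surface. The singularities are $T$-singularities, given explicitly by ranks and anticanonical degrees. We prove a converse, show that the equation $K_X^2=12-n$ can fail, and classify the surfaces on which it does. For rational surfaces we determine exactly when the correspondence comes from a $\Q$-Gorenstein degeneration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface and let $n$ be the rank of its numerical Grothendieck group. Objects $\bE=E_1,\dots,E_m$ of $D^b(X)$ form a \emph{numerically exceptional sequence} if $\chi(E_i,E_i)=1$ and $\chi(E_j,E_i)=0$ for $j>i$. The sequence has \emph{maximal length} if $m=n$. Extending his work with Hille on line bundles \cite{HP11}, Perling \cite{Per18} considered surfaces with
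\begin{equation}\label{numrat}
\chi(\OO_X)=1\qquad\text{and}\qquad K_X^2=12-n.
\end{equation}
His main theorem attaches a complete toric surface $Y(\bE)$ to each sequence of maximal length whose ranks $e_i$ are nonzero. Its fixed points have types $\frac1{e_i^2}(1,k_ie_i-1)$ for certain $k_i$ prime to $e_i$, so they are smooth or Wahl singularities. Its rational Chow ring and canonical class agree numerically with those of $X$. Perling left open whether the second condition in \eqref{numrat} can be removed.

Our main result needs neither condition, and no assumption on the length or the ranks.

\begin{theorem*}[\ref{main}]
Let $\bE=E_1,\dots,E_m$ be a numerically exceptional sequence on a smooth projective surface $X$ over any field. Put $e_i=\rk E_i$, $k_i=-K_X\cdot c_1(E_i)$ and $d_i=\gcd\{e_i,k_i\}$. Then all $d_i$ are odd, and $\bE$ canonically determines a toric surface $Y(\bE)$ with one fixed point for each $e_i\neq0$. This point has type $\frac1{e_i^2}(1,k_ie_i-1)$ and is a $T$-singularity of Milnor number $d_i^2-1$. The surface $Y(\bE)$ is complete if and only if the numerical class of a point lies in the $\Q$-span of the $E_i$. If $m=n$, then
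\[
K_X^2+d_1^2+\dots+d_n^2=12.
\]
If moreover all $e_i\neq 0$, there is a natural ring isomorphism $\CH^*(Y(\bE))_\Q\to\CH^*_{\operatorname{num}}(X)_\Q$ which maps $K_{Y(\bE)}$ to $K_X$.
\end{theorem*}

Thus Perling's conclusion in its original form holds precisely when $K_X^2=12-n$. The general statement is sharp on the level of Euler forms. In Theorem \ref{converse} we show that every complete toric surface with torsion-free class group and singularities as above comes from an exceptional basis of a lattice of surface type, unique up to isometry and signs. In particular, \emph{every} complete toric surface with Wahl singularities comes from a full exceptional sequence on a rational surface.

The fan is easy to write down. Put $w_i=(e_i,k_i)$, and let $T_i(x)=x+\det(x,w_i)w_i$ for $x\in\Z^2$. Then the rays are generated by
\[
l_0=(0,-1),\qquad l_i=T_1\cdots T_i\,l_0.
\]
The singularities can be read off from this formula. The Hodge index theorem ensures that the $l_i$ go around the origin at most once.

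The following example shows that $K_X^2=12-n$ is not automatic. Let $S$ be a del Pezzo surface of degree $1$ and Picard rank $1$ over $\Q$. Blow up the base point of $|-K_S|$, and then any further rational point. The resulting surface $X$ has $p_g=q=0$, $n=5$ and $K_X^2=-1$. Its N\'eron--Severi lattice has an orthogonal basis $h,C_1,C_2$ with $h^2=1$, $C_i^2=-1$ and $K_X=-h+C_1+C_2$. Put $F_i=h+C_i$, and let $Z$ be an object of rank zero with $c_1(Z)=h+C_1+C_2$ and $\chi(Z,\OO)=0$. By Riemann--Roch,
\[
\OO,\ \OO(F_1),\ \OO(F_2),\ \OO(F_1+F_2),\ Z
\]
is numerically exceptional. A left mutation of the last pair gives, up to sign, the vectors $w_i=(1,0)$, $(1,2)$, $(1,2)$, $(3,9)$, $(1,4)$. The rays are generated by
\[
(0,-1),\quad(1,-1),\quad(0,1),\quad(-1,3),\quad(-1,-6),
\]
and the last two span an $A_8$-singularity. In Theorem \ref{classification} we find all surfaces with $K_X^2\ne12-n$ which carry a sequence of maximal length. The difference $12-n-K_X^2$ is unbounded, already over $\C$. This complements the criteria of Vial \cite{Via17} for sequences of rank one objects and of Kuznetsov \cite{Kuz17} for $K_X^2=12-n$.

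Hacking \cite{Hac13} goes in the opposite direction and constructs exceptional bundles from degenerations with Wahl singularities. So it is natural to ask when $Y(\bE)$ is a degeneration of $X$, up to deformation and compatibly with the isomorphism of Chow rings. This forces $X$ to be rational, and the answer is as follows.

\begin{theorem*}[\ref{degeneration}, \ref{twelve}]
Let $\bE$ be a numerically exceptional sequence of maximal length with nonzero ranks on a complex rational surface $X$. The isomorphism of Chow rings is induced by a $\Q$-Gorenstein smoothing of $Y(\bE)$, followed by a smooth deformation to $X$, if and only if $\bE$ is numerically a mutation of one of Orlov's standard sequences on a deformation of $X$. This holds for all $\bE$ if and only if $K_X^2\geq0$.
\end{theorem*}

The transitivity conjecture of Bondal and Polishchuk \cite{BP94}, for rational surfaces, would imply that every \emph{full} exceptional sequence satisfies this condition. We do not settle this for $K_X^2<0$.

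Several earlier works are close to ours. Kuznetsov \cite{Kuz17} recast Perling's arguments in terms of pseudolattices. He constructed a fan as a tool for classifying minimal pseudolattices, and we use his reduction theorem in Section \ref{mutationsection}. The proof of Theorem \ref{main} does not depend on it. Encoding exceptional bases by products of transvections is familiar from mirror symmetry, see Harder and Thompson \cite{HT20}. On del Pezzo surfaces, Nordskova and Van den Bergh \cite{NV26} describe Perling's fan through the dual sequence; see also \cite{Bou26}, and \cite{KNP17} for Fano polygons. That exceptional collections of bundles on del Pezzo surfaces come from toric degenerations is recorded by Urz\'ua and Z\'u\~niga \cite{UZ25}, following Hacking and Perling. Tevelev and Urz\'ua \cite{TU22} relate mutations to flips of degenerations. Krah \cite{Kra24a} studied transitivity of mutations up to isometry for $\chi(\OO_X)=1$; Corollary \ref{orbits} determines the orbits on every surface.

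\smallskip
\paragraph{\bf Overview}
Section \ref{generalities} fixes the setting. Sections \ref{localsection} and \ref{globalsection} study the fan, first locally and then globally. Section \ref{mutationsection} gives normal forms under mutation, and Section \ref{mainsection} contains the main theorem and its converse. Sections \ref{defectsection} and \ref{degsection} treat the classification and degenerations. The facts on toric surfaces which we use are in the appendix.

\section{Some generalities}\label{generalities}

\begin{sub}[\bf Standing conventions]
The letter $X$ denotes a smooth, projective, geometrically connected surface over an arbitrary field. We write $\NS(X)$ for its lattice of divisors modulo numerical equivalence, so that $n=\rk\NS(X)+2$. Toric surfaces are taken over $\C$. A smooth point counts as a Wahl singularity, and hence as a $T$-singularity.
\end{sub}

\begin{definition}
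A \emph{numerical surface} is a free abelian group $G$ of rank $n\geq3$ with a nondegenerate integral bilinear form $\chi$, a homomorphism $w=(\rk,\deg)\colon G\to\Z^2$ and a class $p\in G_\Q$ such that:
\begin{enumerate}[(N1)]
\item $\chi(x,y)-\chi(y,x)=\det(w(x),w(y))$;
\item $\rk$ is surjective, $\chi(p,-)=\chi(-,p)=\rk$, and $w(p)=0$;
\item the symmetric form $x\cdot y=-\chi(x,y)$ on $\NS(G)_\Q:=\ker(\rk)_\Q/\Q p$ has signature $(1,n-3)$;
\item $\chi(x,x)\equiv\deg x \pmod 2$ whenever $\rk x=0$.
\end{enumerate}
We write $\NS(G)$ for the image of $\ker(\rk)$ in $\NS(G)_\Q$, and define $K\in\NS(G)_\Q$ by $K\cdot x=-\deg x$. An \emph{isometry} is an isomorphism which preserves $\chi$ and $p$. By (N1), it preserves $\deg$ up to adding an integer multiple of $\rk$.
\end{definition}

By Riemann--Roch and the Hodge index theorem, $\knum(X)$ is a numerical surface. Here $\deg=-K_X\cdot c_1$, and $p$ is the class of a closed point divided by its degree. The first Chern class identifies $(\NS(G),K)$ with $(\NS(X),K_X)$.

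\begin{sub}
A sequence $\bE=E_1,\dots,E_m$ in $G$ is \emph{exceptional} if its Gram matrix is upper unitriangular. We put $w_i=w(E_i)=(e_i,k_i)$ and $d_i=\gcd\{e_i,k_i\}$. By (N1),
\begin{equation}\label{gram}
\chi(E_i,E_j)=\det(w_i,w_j)\qquad(i<j).
\end{equation}
The $E_i$ are linearly independent. If $m=n$, they form a basis and $\chi$ is unimodular. In this case $G$ is a geometric surface-like pseudolattice in the sense of \cite{Kuz17}.
\end{sub}

\begin{lemma}\label{parity}
All $d_i$ are odd. If $\knum(X)$ has an exceptional basis, then $\chi(\OO_X)$ is odd.
\end{lemma}

\begin{proof}
Choose $o\in G$ of rank one and write $E_i=e_io+y$. By (N1) and (N4),
\[
1=\chi(E_i,E_i)\equiv e_i\chi(o,o)+(e_i+1)\deg y\pmod 2.
\]
If $e_i$ is even, then $k_i\equiv\deg y$ is odd. If $e_i$ is odd, which happens for some member of any basis, then $\chi(o,o)$ is odd. On $X$ we can take $o=[\OO_X]$.
\end{proof}

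\begin{sub}\label{mutations}
The left and right \emph{mutations} of an exceptional pair $E,F$ are the pairs $L_EF,E$ and $F,R_FE$, where
\[
L_EF=F-\chi(E,F)E,\qquad R_FE=E-\chi(E,F)F.
\]
These operations are mutually inverse. Two sequences are \emph{mutation equivalent} if they are related by mutations of adjacent pairs and changes of sign. For exceptional sequences in $D^b(X)$, these operations lift to mutations and shifts, and they preserve fullness.

Define $T_E\in\operatorname{SL}_2(\Z)$ by $T_E(x)=x+\det(x,w(E))\,w(E)$. Then \eqref{gram} gives
\begin{equation}\label{hurwitz}
w(L_EF)=T_E\,w(F),\qquad w(R_FE)=T_F^{-1}w(E),\qquad T_{L_EF}T_E=T_ET_F.
\end{equation}
In particular, the multiset $\{d_1,\dots,d_m\}$ is invariant under mutation.
\end{sub}

\begin{sub}\label{reduced}
If $Z,E$ is an exceptional pair with $\rk Z=0$, then
\begin{equation}\label{zeromove}
L_ZE=E+(\rk E)(\deg Z)Z.
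\end{equation}
So $L_ZE$ has the same rank as $E$, and the same degree modulo the rank. By such mutations we can move all members of rank zero to the right end. We call the resulting sequence
\[
E_1,\dots,E_s,Z_1,\dots,Z_r\qquad(e_i\neq0,\ \rk Z_j=0)
\]
the \emph{reduction}. Conversely, if $E,Z$ is an exceptional pair with $\rk E\ne0=\rk Z$, then $\rk L_EZ=-(\rk E)^2\deg Z\neq0$. Hence every exceptional basis is mutation equivalent to one with nonzero ranks.
\end{sub}

\section{The local picture}\label{localsection}

\begin{definition}
Put $v=(0,-1)$ and $T_i=T_{E_i}$. The \emph{rays} of an exceptional sequence are the primitive vectors $l_i=T_1\cdots T_i\,v$, for $0\leq i\leq m$.
\end{definition}

Since $\det(v,w_i)=e_i$, we have
\begin{equation}\label{Tv}
T_i^{\pm1}v=v\pm e_iw_i.
\end{equation}
Adding a multiple of $\rk$ to $\deg$ changes all rays by one shear which fixes $v$. By \eqref{Tv}, a member of rank zero merely repeats a ray. By \eqref{hurwitz}, passing to the reduction changes only the positions of these repetitions. In this section and the next we therefore assume that $\bE$ is reduced.

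\begin{sub}
As in \cite{Per18}, let $A_i\in\NS(G)_\Q$ be the class of $E_{i+1}/e_{i+1}-E_i/e_i$, for $1\le i<s$. Expanding $-\chi$ with the help of \eqref{gram}, we get
\begin{equation}\label{system}
\begin{gathered}
A_{i-1}\cdot A_i=\frac1{e_i^2},\qquad A_i\cdot A_j=0\quad(|i-j|>1),\\
-K\cdot A_i=\frac{k_{i+1}}{e_{i+1}}-\frac{k_i}{e_i}=\frac1{e_i^2}+A_i^2+\frac1{e_{i+1}^2}.
\end{gathered}
\end{equation}
\end{sub}

\begin{proposition}\label{local}
\begin{enumerate}[(i)]
\item For $1\leq i\leq s$ we have $\det(l_{i-1},l_i)=e_i^2$. The cone $\sigma_i$ spanned by $l_{i-1},l_i$ has type $\frac1{e_i^2}(1,k_ie_i-1)$. It defines a $T$-singularity of Milnor number $d_i^2-1$.
\item For $1\leq i<s$ we have $e_i^{-2}\,l_{i-1}+A_i^2\,l_i+e_{i+1}^{-2}\,l_{i+1}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The matrix $(T_1\cdots T_{i-1})^{-1}$ takes $l_{i-1},l_i$ to $(0,-1),(e_i^2,k_ie_i-1)$. This gives the determinant and the type. Writing $e_i=d_ib$ and $k_i=d_ia$, the type becomes $\frac1{d_i^2b^2}(1,d_i^2ba-1)$ with $\gcd\{a,b\}=1$. Now see \ref{tsing}.

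(ii) The matrix $(T_1\cdots T_i)^{-1}$ takes the three rays to $v-e_iw_i$, $v$ and $v+e_{i+1}w_{i+1}$. The relation follows from \eqref{system}, because
\[
\frac{w_{i+1}}{e_{i+1}}-\frac{w_i}{e_i}=-\Big(\frac{k_{i+1}}{e_{i+1}}-\frac{k_i}{e_i}\Big)v.\qedhere
\]
\end{proof}

\section{The global picture}\label{globalsection}

Each step from $l_{i-1}$ to $l_i$, for $i\le s$, turns counterclockwise through an angle in $(0,\pi)$. Let $\theta_i$ be the sum of the first $i$ of these angles. For later use, note that the first lemma below needs only (N1) and (N2), and the second only \eqref{gram}.

\begin{lemma}\label{sturm}
Let $s\geq1$. The number of positive eigenvalues of the Gram matrix of $A_1,\dots,A_{s-1}$ equals the number of integers $c\geq1$ with $c\pi<\theta_s$. The matrix is singular if and only if $\theta_s\in\pi\Z$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\det(-A_a\cdot A_b)_{a,b\leq j}$, with $\Delta_0=1$ and $\Delta_{-1}=0$. Then
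\[
\Delta_j=-A_j^2\Delta_{j-1}-e_j^{-4}\Delta_{j-2}.
\]
Applying $\det(l_0,-)$ to Proposition \ref{local} (ii), we obtain by induction
\[
\Delta_{j-1}=\frac{\det(l_0,l_j)}{(e_1\cdots e_j)^2}.
\]
Hence $\Delta_{j-1}$ has the sign of $\sin\theta_j$. Our matrix is tridiagonal, with nonzero entries next to the diagonal. By the Jacobi--Sturm rule, its number of positive eigenvalues is the number of sign changes in $\Delta_0,\dots,\Delta_{s-1}$, with zeros omitted. Since every step is smaller than $\pi$, the lemma follows.
\end{proof}

\begin{lemma}\label{closing}
Let $x=\sum x_jE_j$ be the unique element in the span of an exceptional sequence $E_1,\dots,E_m$ with $\chi(E_i,x)=e_i$ for all $i$. Then $w(x)=l_m-l_0$.
\end{lemma}

\begin{proof}
Put $y_i=v+\sum_{j>i}x_jw_j$. By \eqref{gram}, the equation $\chi(E_i,x)=e_i$ says that $x_i=\det(y_i,w_i)$. Hence $y_{i-1}=T_iy_i$. As $y_m=v$, we get $l_m=y_0=v+w(x)$.
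\end{proof}

\begin{proposition}\label{fan}
The ray through $l_0$, the cones $\sigma_1,\dots,\sigma_s$ and their faces form a fan. It is complete if and only if $p$ lies in the $\Q$-span of $\bE$.
\end{proposition}

\begin{proof}
By (N3) and Lemma \ref{sturm} we have $\theta_s\leq2\pi$. So we obtain a fan, and it is complete exactly when $\theta_s=2\pi$.

If $p$ lies in the span, it is the element $x$ of Lemma \ref{closing}. Then $l_s=l_0$, and $s\geq1$ because $p\neq0$. Thus $\theta_s=2\pi$.

Conversely, let $\theta_s=2\pi$. By Lemma \ref{sturm} the span of the $A_i$ contains a vector of positive square, so it is nondegenerate by (N3). But the Gram matrix of the $A_i$ is singular, so they are linearly dependent. This means that a nonzero combination of the $E_i$ is a multiple of $p$.
\end{proof}

We write $Y(\bE)$ for the toric surface of this fan and $D_i$ for the divisor of $l_i$. If $Y=Y(\bE)$ is complete, then $D_0=D_s$. In that case we let $\Lambda(Y)\subset\Cl(Y)_\Q$ be the group of classes
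\[
\sum_{i=1}^{s-1}h_iD_i\qquad\text{with } h_i\in\Z,\quad h_0=h_s=0,\quad h_{i-1}\equiv h_i \pmod{e_i}\ \text{ for } 1\le i\le s.
\]

\begin{proposition}\label{phi}
Let $\bE$ be a reduced exceptional basis and $Y=Y(\bE)$. Then $Y$ is complete and $\Cl(Y)$ is torsion-free. There is a unique isometric embedding $\Phi\colon\Cl(Y)_\Q\to\NS(G)_\Q$ with $\Phi(D_i)=A_i$ for $1\leq i<s$. We have an orthogonal decomposition
\[
\NS(G)=\Phi(\Lambda(Y))\oplus\Z Z_1\oplus\dots\oplus\Z Z_r,\qquad Z_j^2=-1,\qquad K=\Phi(K_Y)+\sum_j(\deg Z_j)Z_j.
\]
In particular,
\begin{equation}\label{last}
\Phi(D_s)=-K+\sum_j(\deg Z_j)Z_j-\Big(\frac{E_s}{e_s}-\frac{E_1}{e_1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Completeness follows from Proposition \ref{fan}. The index of the lattice generated by the rays divides every $e_i^2$. Since $\rk$ is surjective, this index is $1$, so $\Cl(Y)$ is torsion-free.

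By semi-orthogonality, the $Z_j$ are orthogonal to each other and to the $A_i$, and $Z_j^2=-1$. Together these classes span $\NS(G)_\Q$, so the span of the $A_i$ is nondegenerate. The classes $D_1,\dots,D_{s-1}$ span the nondegenerate space $\Cl(Y)_\Q$. By Proposition \ref{local} and \ref{toric}, they have the same Gram matrix as the $A_i$. This gives $\Phi$. By \eqref{system} we have $K_Y\cdot D_i=K\cdot A_i$. Together with $K\cdot Z_j=-\deg Z_j$, this gives the formula for $K$.

Finally, a combination $\sum x_iE_i$ of rank zero has class $\sum h_iA_i$, where $h_0=h_s=0$ and $h_{i-1}-h_i=x_ie_i$. This gives the decomposition over $\Z$.
\end{proof}

\section{Mutations}\label{mutationsection}

We use the following result of Perling, in the form given by Kuznetsov. It makes no assumption on $K^2$.

\begin{theorem}[{\cite[Theorem 5.8]{Kuz17}}]\label{reduction}
Every exceptional basis of a numerical surface is mutation equivalent to one with three or four members of rank one and all other members of rank zero.
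\end{theorem}

\begin{proposition}\label{normal}
Every exceptional basis is mutation equivalent to one whose vectors $w_i$ are, for some integer $a$, of one of the following types:
\begin{align*}
P(d_4,\dots,d_n)&:\quad(1,a),\ (1,a+3),\ (1,a+6),\ (0,d_4),\dots,(0,d_n);\\
Q&:\quad(1,a),\ (1,a+2),\ (1,a+4),\ (1,a+6).
\end{align*}
The order of the positive odd integers $d_4,\dots,d_n$ can be chosen freely.
\end{proposition}

\begin{proof}
Start with the reduction of a basis as in Theorem \ref{reduction}. A mutation of two members of rank zero exchanges them, and we can adjust their signs. The surface $Y(\bE)$ is smooth, and $k_{i+1}-k_i=D_i^2+2$. If $s=3$, it is $\PP^2$ and we are done.

If $s=4$, it is a Hirzebruch surface, so $(D_1^2,D_2^2,D_3^2)$ is $(0,b,0)$ or $(b,0,-b)$. Up to sign, mutating a pair with vectors $(1,c),(1,c+2)$ replaces $c$ by $c\pm2$. Apply this to $E_3,E_4$ in the first case and to $E_2,E_3$ in the second. It changes $b$ by $\pm2$, so we may assume $b\in\{-1,0\}$. If $b=-1$, there is an adjacent pair with $\chi=1$. Its mutation has a member of rank zero, and we are back at $s=3$. If $b=0$ and $r=0$, we have type $Q$.

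Let $b=0$ and $r>0$, and put $Z=Z_1$. Two right mutations take $E_3,E_4,Z$ to $Z,E_3',E_4'$. By \eqref{hurwitz}, they lower both degrees by $(\deg Z)^2$. Two more right mutations give $E_3',E_4',Z'$ with
\[
w(Z')=(T_{E_3'}T_{E_4'})^{-1}w(Z).
\]
For vectors $(1,c),(1,c+2)$, the product of the two transvections sends $v$ to $-v$. Hence $Z'$ has rank zero. The new basis has self-intersections $(0,-(\deg Z)^2,0)$. Now $b$ is odd, and this case has been treated.
\end{proof}

Let $L(d_4,\dots,d_n)$ be the lattice with orthogonal basis $H,Z_4,\dots,Z_n$, where $H^2=1$ and $Z_j^2=-1$, together with the vector $-3H+\sum d_jZ_j$. By Proposition \ref{phi}, this is $(\NS(G),K)$ in type $P(d_4,\dots,d_n)$. In type $Q$, the lattice $\NS(G)$ is the even hyperbolic plane. So $\NS(G)$ is unimodular in both cases, and the two cases cannot occur in the same $G$. Since the type determines the Gram matrix and the ranks, we obtain:

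\begin{corollary}\label{orbits}
Two exceptional bases of a numerical surface are mutation equivalent up to an isometry if and only if they have the same multiset $\{d_1,\dots,d_n\}$.
\end{corollary}

\begin{proposition}\label{existence}
The group $\knum(X)$ has an exceptional basis of type $P(d_4,\dots,d_n)$ if and only if $\chi(\OO_X)$ is odd and $(\NS(X),K_X)\simeq L(d_4,\dots,d_n)$.
\end{proposition}

\begin{proof}
We have already seen that the conditions are necessary. Assume that they hold. Since $H^2=1$, there is a zero-cycle of degree one, so $p$ is integral. Put
\[
o_i=[\OO(iH)]-\tfrac12(\chi(\OO_X)-1)p.
\]
Then $\chi(o_i,o_{i+c})=(c+1)(c+2)/2$. Lift each $Z_j$ to a class of rank zero, and add a multiple of $p$ to arrange $\chi(Z_j,o_0)=0$. Then $\chi(Z_j,o_i)=-iH\cdot Z_j=0$, and $o_0,o_1,o_2,Z_4,\dots,Z_n$ is the required basis.
\end{proof}

\section{The main theorem}\label{mainsection}

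\begin{theorem}\label{main}
Let $\bE=E_1,\dots,E_m$ be a numerically exceptional sequence on $X$. Put $e_i=\rk E_i$, $k_i=-K_X\cdot c_1(E_i)$ and $d_i=\gcd\{e_i,k_i\}$.
\begin{enumerate}[(i)]
\item All $d_i$ are odd. The toric surface $Y(\bE)$ has one fixed point for each $e_i\neq0$. It has type $\frac1{e_i^2}(1,k_ie_i-1)$ and is a $T$-singularity of Milnor number $d_i^2-1$.
\item $Y(\bE)$ is complete if and only if the numerical class of a point lies in the $\Q$-span of the $E_i$.
\item If $m=n$, then $\chi(\OO_X)$ is odd and $K_X^2+\sum_{i=1}^n d_i^2=12$.
\item If $m=n$ and all $e_i\neq0$, then $\Phi$ extends to a ring isomorphism $\CH^*(Y(\bE))_\Q\to\CH^*_{\operatorname{num}}(X)_\Q$ which maps $K_{Y(\bE)}$ to $K_X$. All fixed points are Wahl singularities if and only if $K_X^2=12-n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Reduction preserves the span of the sequence, the $d_i$, the nonzero ranks, and the degrees modulo these ranks. So we may assume that $\bE$ is reduced. Parts (i) and (ii) are then Lemma \ref{parity} and Propositions \ref{local} and \ref{fan}. For $m=n$, Proposition \ref{phi} and Noether's formula \ref{tsing} give
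\[
K_X^2=K_Y^2-\sum_{j=1}^r(\deg Z_j)^2=12-\sum_{i=1}^sd_i^2-\sum_{j=1}^r(\deg Z_j)^2.
\]
With Lemma \ref{parity}, this proves (iii). If $r=0$, then $\Phi$ is an isometry onto $\NS(X)_\Q$ and $\Phi(K_Y)=K_X$. Both rings are $\Q$ in degrees $0$ and $2$, so (iv) follows.
\end{proof}

\begin{remark}
In the situation of (iv), formula \eqref{last} shows that $\Phi(D_1),\dots,\Phi(D_n)$ is the toric system of \cite{Per18}. As $\Cl(Y)$ is torsion-free, the $l_i$ are its Gale dual. So $Y(\bE)$ is Perling's surface when \eqref{numrat} holds.
\end{remark}

\begin{theorem}\label{converse}
The assignment $\bE\mapsto Y(\bE)$ is a bijection between
\begin{enumerate}[(a)]
\item isometry classes of numerical surfaces with an exceptional basis of positive ranks, and
\item isomorphism classes of complete fans in a lattice of rank two, with rays numbered in cyclic order, whose toric surface has torsion-free class group and only $T$-singularities with Milnor numbers of the form $d^2-1$, $d$ odd.
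\end{enumerate}
Every complete toric surface with only Wahl singularities is isomorphic to $Y(\bE)$ for a full exceptional sequence $\bE$ of objects of positive rank on a complex rational surface.
\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{parity} and Propositions \ref{local} and \ref{phi}. The fan determines the $e_i$ and the numbers $k_{i+1}/e_{i+1}-k_i/e_i=-K_Y\cdot D_i$. By \eqref{gram} it determines the Gram matrix, and then $p$ by (N2). So the map is injective.

Take a fan as in (b), with rays $l_0,\dots,l_n=l_0$. Choose coordinates in which $l_0=v$ and the order is counterclockwise. By \ref{tsing} there are integers $e_i>0$ and lattice vectors $u_i\not\equiv0\pmod2$ with
\[
\det(l_{i-1},l_i)=e_i^2,\qquad l_i-l_{i-1}=e_iu_i.
\]
Define recursively $w_i=(T_1\cdots T_{i-1})^{-1}u_i$, where $T_j$ is the transvection of $w_j$. If $l_{i-1}=T_1\cdots T_{i-1}v$, then $\det(v,w_i)=\det(l_{i-1},u_i)=e_i$, and hence $T_1\cdots T_iv=l_{i-1}+e_iu_i=l_i$. By induction, this holds for all $i$.

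Let $G$ be free on $E_1,\dots,E_n$, with $w(E_i)=w_i$ and with the upper unitriangular form \eqref{gram}. Then (N1) holds. All rays are congruent to $l_0$ modulo $\gcd\{e_i\}$, and they generate the lattice. So $\rk$ is surjective. Let $p$ be the element of Lemma \ref{closing}. Then $w(p)=0$ and $\chi(-,p)=\rk$, and (N2) follows from (N1). The form on $\NS(G)_\Q$ is nondegenerate because $\chi$ is, and this space is spanned by the $A_i$. As $\theta_n=2\pi$, Lemma \ref{sturm} gives (N3). Modulo $2$, the quadratic forms
\[
\chi(x,x)\qquad\text{and}\qquad(\rk x)^2+\rk x\deg x+(\deg x)^2
\]
have the same polarization, and both take the value $1$ on each $E_i$. So they agree, which gives (N4). This proves surjectivity.

A complete toric surface with Wahl singularities belongs to (b) by Lemma \ref{smoothing}. The corresponding basis has all $d_i=1$. So it is mutation equivalent to one of type $P(1,\dots,1)$ or $Q$. These types are realized by the following full exceptional sequences \cite{Orl93}:
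\begin{equation}\label{standard}
\OO,\ \OO(H),\ \OO(2H),\ \OO_{C_1},\dots,\OO_{C_r}
\qquad\text{and}\qquad
\OO,\ \OO(1,0),\ \OO(1,1),\ \OO(2,1).
\end{equation}
The first lives on the blow-up of $\PP^2$ in $r$ distinct points, with line class $H$ and exceptional curves $C_j$. The second lives on $\PP^1\times\PP^1$. Lifting the mutations to the derived category proves the last assertion.
\end{proof}

\section{Surfaces with $K_X^2\neq12-n$}\label{defectsection}

Put $t=(12-n-K_X^2)/8$. If $X$ has a numerically exceptional sequence of maximal length, then $t=\sum(d_i^2-1)/8$ is a nonnegative integer by Theorem \ref{main}. We now determine when $t>0$ occurs.

\begin{lemma}\label{lattice}
Let $L$ be a unimodular lattice of signature $(1,\rho-1)$ with a characteristic vector $K$. Within each of the following classes, the pair $(L,K)$ is determined up to isometry by $\rho$ and $K^2$:
\begin{enumerate}[(i)]
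\item $\rho\geq4$, $K$ is primitive and $K^2<0$;
\item $\rho=3$ and $K^2=-1$;
\item $\rho=3$, and there is $F\in L$ with $F^2=0$ and $K\cdot F=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $c=-K^2$ and choose $x$ with $K\cdot x=1$, so that $L=K^\perp\oplus\Z x$ as a group. The lattice $K^\perp$ is even and indefinite of rank at least $3$. Its discriminant group is cyclic of order $c$. It is generated by $x+K/c$, whose square is $1+1/c$ modulo $2$. Now we apply \cite[Theorem 1.14.2]{Nik80}: if the rank of an even indefinite lattice exceeds the number of generators of its discriminant group by at least $2$, then the lattice is determined by its signature and discriminant form, and all automorphisms of that form lift. So for two pairs there is an isometry of the complements which matches these generators. It extends to an isometry of the pairs.

(ii) Here $L=\Z K\oplus K^\perp$, and $K^\perp$ is the even hyperbolic plane.

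(iii) The product of $K$ with an isotropic vector is even, so $F$ is primitive. Then $F^\perp/F$ is unimodular, and there is $C\in F^\perp$ with $C^2=-1$. Adding a multiple of $F$, we arrange $K\cdot C=-1$. Choose $B\in C^\perp$ with $B\cdot F=1$. If $B^2$ is even, replace $B,C$ by $B-C,F-C$. Adding a multiple of $F$ to $B$, we get $B^2=-1$. In the basis $B,F,C$ we have $K=-2B+xF+C$, and $K^2=-4x-5$ determines $x$.
\end{proof}

\begin{theorem}\label{classification}
Assume $K_X^2\neq12-n$. Then $X$ has a numerically exceptional sequence of maximal length if and only if $\chi(\OO_X)$ is odd, $\NS(X)$ is unimodular, and one of the following holds:
\begin{enumerate}[(a)]
\item $n=4$, $K_X^2=0$, and $K_X$ is three times a primitive class;
\item $n\geq5$ and $K_X^2=4-n$;
\item $X$ is obtained from a $\PP^1$-bundle over a curve of even genus $g\geq2$ by at least two blow-ups at rational points;
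\item $X$ is the blow-up of such a bundle at one rational point, and there are odd integers $a,b$ and integers $x,y,z$ with
\[
a^2+b^2=8g+2,\qquad x^2=y^2+z^2,\qquad 3x-ay-bz=2.
\]
\end{enumerate}
We have $t=1$ in cases (a) and (b), and $t=g$ in cases (c) and (d).
\end{theorem}

\begin{proof}
We may assume that $\chi(\OO_X)$ is odd and $\NS(X)$ is unimodular, since both are necessary. By the minimal model program for surfaces over a field \cite[Chapter 2]{Mor82}, $X$ is obtained by blowing up closed points from a smooth surface $X_0$ of one of three kinds: $K_{X_0}$ is nef, $-K_{X_0}$ is ample, or $X_0$ is a conic bundle of Picard rank two. Blowing up a point of degree $c$ adds an orthogonal summand of discriminant $c$. So all these points are rational, and $X_0$ has unimodular N\'eron--Severi lattice and the same $t$ as $X$.

In the first two cases $K_{X_0}^2\geq0$, so $8t\leq9$. In the third case, let $F$ be the class of a geometric fibre. It pairs integrally with $\NS(X_0)$, so it lies in this lattice. It is primitive, as $F^2=0$ and $K_{X_0}\cdot F=-2$. So some divisor has degree one on the fibres. The fibres are irreducible, and an irreducible conic with a line bundle of degree one is a projective line. Thus $X_0$ is a $\PP^1$-bundle over a curve of some genus $g$. Then $t=g$ and $\chi(\OO_X)=1-g$, so $g$ is even.

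Suppose that a sequence of maximal length exists. By Proposition \ref{normal} we have $(\NS(X),K_X)\simeq L(d_4,\dots,d_n)$, with $n\geq4$. If $t=1$, we get (a) or (b). If $t\geq2$, then $X_0$ is a $\PP^1$-bundle and $t=g$ is even. For $n=4$, the equations $F^2=0$ and $K_X\cdot F=-2$ force $d_4\in\{1,5\}$. This gives $t\in\{0,3\}$, a contradiction. For $n=5$, writing $F=xH-yZ_4-zZ_5$ gives (d). For $n\geq6$ we get (c).

For the converse we use Proposition \ref{existence}. In case (a), the class $K_X/3$ is primitive and characteristic. So the lattice is odd, and the pair is $L(3)$. In case (b) with $n=5$, it is $L(1,3)$ by Lemma \ref{lattice} (ii). In case (d), it is $L(|a|,|b|)$ by Lemma \ref{lattice} (iii).

In the remaining cases $n\geq6$ and $K_X^2<0$. So $X\neq X_0$, and $K_X$ is primitive, as it has degree $-1$ on an exceptional curve. By the three squares theorem of Gauss, $8t+3=d_4^2+d_5^2+d_6^2$ with $\gcd\{d_4,d_5,d_6\}=1$, and these numbers are necessarily odd. By Lemma \ref{lattice} (i), the pair is $L(d_4,d_5,d_6,1,\dots,1)$.
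\end{proof}

\begin{remark}
In case (c), the proof shows that $P(d_4,\dots,d_n)$ occurs exactly when $\sum(d_j^2-1)=8g$ and some $d_j$ is prime to $3$. By Corollary \ref{orbits}, these multisets enumerate the mutation classes up to isometry. For example, a complex ruled surface of genus $4$, blown up in four points, has the two classes $P(5,3,1,1,1)$ and $P(3,3,3,3,1)$. So transitivity up to isometry does not extend to all surfaces.
\end{remark}

\section{Degenerations}\label{degsection}

In this section the ground field is $\C$. A \emph{parallel transport} between rational surfaces is an isometry of N\'eron--Severi lattices induced by a chain of isomorphisms and smooth proper families. It also identifies the Grothendieck groups, by means of the Chern character.

\begin{sub}
For a smooth rational surface $S$, let $\mathcal P(S)$ be the set of effective classes $\alpha$ with $\alpha^2\geq K_S\cdot\alpha$. Call a real class $x$ \emph{positive} if $K_S\cdot x<0$ and $x$ is nonnegative on $\mathcal P(S)$. For every positive $x$ we have
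\begin{equation}\label{P}
\mathcal P(S)=\{\alpha\in\NS(S)\mid\alpha^2\geq K_S\cdot\alpha,\ x\cdot\alpha\geq0\}.
\end{equation}
Indeed, if $\alpha^2\geq K_S\cdot\alpha$ and $\alpha$ is not effective, then $K_S-\alpha\in\mathcal P(S)$ by Riemann--Roch. Hence $x\cdot\alpha\leq x\cdot K_S<0$.

Every rational surface has an ample class $x$ with $K_S\cdot x<0$, and ampleness is open in families. So \eqref{P} shows that $\mathcal P(S)$ is invariant under parallel transport. The converse is a variant of classical results (compare \cite{FM88}), and we include a proof.
\end{sub}

\begin{lemma}\label{transport}
Let $S'$ and $S$ be rational surfaces. An isometry $\varphi\colon\NS(S')\to\NS(S)$ with $\varphi(K_{S'})=K_S$ is a parallel transport if and only if $\varphi(\mathcal P(S'))=\mathcal P(S)$.
\end{lemma}

\begin{proof}
Only sufficiency remains to be shown. If the lattices are even, both surfaces deform to $\PP^1\times\PP^1$, where $\varphi$ comes from an automorphism. Otherwise we may deform both to blow-ups of $\PP^2$ in very general points of a smooth cubic. Let $D\in|-K_S|$ be the strict transform of the cubic. The restriction $\operatorname{Pic}S\to\operatorname{Pic}D$ is injective, so every other irreducible curve meets $D$. Hence every negative curve other than $D$ is a $(-1)$-curve, and it lies in $\mathcal P(S)$.

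Let $H$ and $C_j$ be the images under $\varphi$ of the line class and the exceptional classes of $S'$. They lie in $\mathcal P(S)$. The class $H$ is effective, it is nonnegative on $\mathcal P(S)$, and $H\cdot D=3$. So $H$ is nef. The components of an effective divisor of class $C_j$ are orthogonal to $H$, and hence are $(-1)$-curves. Since $K_S\cdot C_j=-1$, the class $C_j$ is that of a single $(-1)$-curve. These curves are disjoint, and contracting them gives $\PP^2$. The space of ordered configurations of distinct points in $\PP^2$ is connected, so $\varphi$ is a parallel transport.
\end{proof}

\begin{sub}
Let $\bE$ be an exceptional basis of a numerical surface $G$ with all $d_i=1$, and use the notation of Proposition \ref{phi} for its reduction. Let $S$ be a $\Q$-Gorenstein smoothing of $Y=Y(\bE)$. By Lemma \ref{smoothing}, the integral lattice $\spz(\NS(S))$ contains $\Lambda(Y)$. The latter is unimodular, being an orthogonal summand of $\NS(G)$. So the two lattices are equal.

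Let $\tilde S$ be the blow-up of $S$ in $r$ distinct points. We extend $\Phi\circ\spz$ by sending the exceptional classes to $(\deg Z_j)Z_j$. This gives an isometry
\[
\Psi_\bE\colon\NS(\tilde S)\to\NS(G),\qquad\Psi_\bE(K_{\tilde S})=K.
\]
Put $\mathcal P(\bE)=\Psi_\bE(\mathcal P(\tilde S))$.

Let $x\neq0$ be a nef class on $Y$. Then $K_Y\cdot x=-\sum D_i\cdot x<0$. Moreover, $x$ is a limit of ample $\Q$-divisors, and these stay ample on nearby fibres. So $x$ gives a positive class on $\tilde S$, and
\begin{equation}\label{PE}
\mathcal P(\bE)=\{\alpha\in\NS(G)\mid\alpha^2\geq K\cdot\alpha,\ \Phi(x)\cdot\alpha\geq0\}.
\end{equation}
In particular, this set depends neither on $x$ nor on the smoothing.
\end{sub}

\begin{proposition}\label{invariance}
The set $\mathcal P(\bE)$ is invariant under mutation equivalence.
\end{proposition}

\begin{proof}
By \eqref{PE}, it suffices to find, for a single mutation, nonzero nef classes on the two toric surfaces with the same image in $\NS(G)_\Q$.

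Sign changes alter neither $Y$ nor $\Phi$. The same holds for the mutation from $Z,F$ to $L_ZF,Z$ with $\rk Z=0$. In every other mutation, either the old pair or the new pair has two nonzero ranks, by \ref{reduced}. Moving the other members of rank zero to the right commutes with the mutation, because $L_Z$ is linear and preserves $\chi$ on the span of the members to the right of $Z$. So we may assume that $\bE$ is reduced and that we mutate $E_i,E_{i+1}$, with $i<s$, to the left or right. Put $a=e_i^2e_{i+1}^2A_i^2$. By \eqref{gram} and \eqref{system},
\[
e_ie_{i+1}\chi(E_i,E_{i+1})=a+e_i^2+e_{i+1}^2.
\]

Suppose $a\geq0$. The new member has rank $-(a+e_i^2)/e_{i+1}$ or $-(a+e_{i+1}^2)/e_i$, which is nonzero. The class $A_i$ is multiplied by $e_{i+1}^2/(a+e_i^2)$ or $e_i^2/(a+e_{i+1}^2)$, respectively. So $D_i$ is nef on both surfaces, and its two images differ by a positive factor.

Suppose $a<0$. By Proposition \ref{local} (ii), the angle from $l_{i-1}$ to $l_{i+1}$ is smaller than $\pi$. By \eqref{hurwitz}, the mutation changes only $l_i$. So both fans refine the complete fan obtained by deleting $l_i$. Choose an ample $\Q$-divisor for this coarser fan. Adding a principal $\Q$-divisor, we may assume that it involves only the $D_j$ with $j\not\equiv i-1,i,i+1 \pmod s$. Its pullbacks to the two surfaces are nef, and they are the same combination of these $D_j$.

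It remains to see that the classes $\Phi(D_j)$ do not change. If the new member has nonzero rank, this is clear from the definition of $A_j$ and from \eqref{last}. If it is a class $Z$ of rank zero, then by \eqref{zeromove} the reduction adds $(\deg Z)Z$ to $E_j/e_j$ for all $j>i+1$. This leaves the relevant differences unchanged. In \eqref{last}, it cancels against the new summand $(\deg Z)Z$.
\end{proof}

\begin{definition}
An exceptional basis of $\knum(X)$, for $X$ rational, is \emph{standard} if some parallel transport makes it mutation equivalent to the classes of a sequence \eqref{standard} twisted by a line bundle.
\end{definition}

\begin{theorem}\label{degeneration}
Let $X$ be a rational surface and $\bE$ a numerically exceptional sequence of maximal length with nonzero ranks. The following are equivalent:
\begin{enumerate}[(i)]
\item For some, or equivalently every, $\Q$-Gorenstein smoothing $S$ of $Y(\bE)$, the isometry $\Phi\circ\spz\colon\NS(S)\to\NS(X)$ is a parallel transport.
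\item $\bE$ is standard.
\item After parallel transport to some deformation of $X$, there is a nonzero nef class $x$ whose slopes $\mu_x=x\cdot c_1/\rk$ satisfy
\[
\mu_x(E_1)\leq\dots\leq\mu_x(E_n)\leq\mu_x(E_1\otimes\omega_X^{-1}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
As $K_X^2=12-n$, all $d_i$ equal $1$. By Lemma \ref{transport}, condition (i) for any given smoothing is equivalent to $\mathcal P(\bE)=\mathcal P(X)$.

The inequalities in (iii) say that $x\cdot\Phi(D_i)\geq0$ for all $i$, that is, that $\Phi^{-1}(x)$ is nef. If they hold, then $K_X\cdot x<0$, so $x$ is positive. Then \eqref{P} and \eqref{PE} give $\mathcal P(\bE)=\mathcal P(X)$. Conversely, under (i), an ample class of $Y(\bE)$ gives a class as in (iii) on a nearby fibre.

For a twist $\bE'$ of a sequence \eqref{standard}, the class $A_1$ is nef both on $Y(\bE')$ and on the surface carrying $\bE'$. So the sets \eqref{P} and \eqref{PE} agree for $\bE'$. By Proposition \ref{invariance}, (ii) implies (i).

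Finally assume (i), and let $\bE'$ be a normal form of $\bE$ as in Proposition \ref{normal}. Then $\mathcal P(\bE')=\mathcal P(X)$, so $\Psi_{\bE'}$ is a parallel transport. The surface $Y(\bE')$ is $\PP^2$ or $\PP^1\times\PP^1$, and we take it as its own smoothing. Transport $\bE'$ to the corresponding surface $\tilde S$. By Riemann--Roch, its members of rank one are classes of line bundles. Each member $Z$ of rank zero is determined by $c_1(Z)$ and the equation $\chi(Z,E'_1)=0$. By the definition of $\Psi_{\bE'}$, we therefore obtain the classes of \eqref{standard} twisted by $E_1'$. This proves (ii).
\end{proof}

\begin{corollary}\label{twelve}
On a rational surface $X$, the conditions of Theorem \ref{degeneration} hold for all $\bE$ if and only if $K_X^2\geq0$.
\end{corollary}

\begin{proof}
If $K_X^2\geq0$, then $n\leq12$. In this range any two exceptional bases of $\knum(X)$ are mutation equivalent, by \cite[Theorem 1.2]{Kra24a}. So all of them are standard.

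If $K_X^2<0$, deform $X$ to a blow-up of $\PP^2$ in $r\geq10$ distinct points, and put $\kappa=-3H+C_1+\dots+C_{10}$. We use Krah's involution \cite{Kra24b}. It is given by $\iota(x)=-x-2(x\cdot\kappa)\kappa$ on the span of $H,C_1,\dots,C_{10}$, and we let it fix the other $C_j$. It is an isometry and fixes $K_X$. The construction in Proposition \ref{existence}, applied to $\iota(H)$ and the $\iota(C_j)$, gives a basis $\bE$ with $\iota(H)\in\mathcal P(\bE)$. But $\iota(H)\cdot H=-19$, so $\iota(H)$ is not effective. Hence $\mathcal P(\bE)\neq\mathcal P(X)$. By \ref{reduced} and Proposition \ref{invariance}, the same holds for a mutation of $\bE$ with nonzero ranks.
\end{proof}

\appendix
\section{Toric surfaces}

\begin{sub}\label{toric}
We refer to \cite{CLS11} for the following facts. Let $Y$ be a complete toric surface with primitive ray generators $l_1,\dots,l_s=l_0$ in counterclockwise order, and put $v_i=\det(l_{i-1},l_i)$. Then $Y$ is projective and $K_Y=-\sum D_i$. Any $s-1$ of the $D_i$ span $\Cl(Y)_\Q$. The intersection form is nondegenerate, non-adjacent divisors are disjoint, and
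\[
D_{i-1}\cdot D_i=v_i^{-1},\qquad v_i^{-1}l_{i-1}+D_i^2\,l_i+v_{i+1}^{-1}l_{i+1}=0.
\]
A class is nef if and only if it is nonnegative on every $D_i$. The fundamental group of the smooth locus is $\Z^2/\langle l_1,\dots,l_s\rangle$. It vanishes if and only if $\Cl(Y)$ is torsion-free.
\end{sub}

\begin{sub}\label{tsing}
The cone spanned by $(0,-1)$ and $(u,q)$ has type $\frac1u(1,q)$. The cyclic $T$-singularities are those of type $\frac1{cb^2}(1,cba-1)$ with $\gcd\{a,b\}=1$ \cite{KS88}. The Milnor number of their $\Q$-Gorenstein smoothing is $c-1$, and the Wahl singularities are those with $c=1$. If $c=d^2$ and $e=db$, then the two generators have determinant $e^2$ and difference $e\cdot d(b,a)$.

For a complete toric surface $Y$ whose fixed points are $T$-singularities with Milnor numbers $\mu_i$, Noether's formula \cite[Proposition 2.6]{HP10} reads
\[
K_Y^2+\sum_i(\mu_i+1)=12.
\]
\end{sub}

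\begin{lemma}\label{smoothing}
Let $Y$ be a complete toric surface whose fixed points are Wahl singularities of orders $e_i^2$. Then $Y$ has a $\Q$-Gorenstein smoothing. The smooth fibre $S$ of any such smoothing is rational. Specialization is an isometry $\spz\colon\NS(S)_\Q\to\Cl(Y)_\Q$ with $\spz(K_S)=K_Y$ and $\Lambda(Y)\subset\spz(\NS(S))$. Moreover, $\Cl(Y)$ is torsion-free.
\end{lemma}

\begin{proof}
Since $-K_Y$ is big, there are no local-to-global obstructions \cite[Proposition 3.1]{HP10}. So a smoothing exists. Since $H^1(\OO_Y)=H^2(\OO_Y)=0$, we have $q(S)=0$, and ample line bundles extend. They have negative degree on $K_S$, so $S$ is rational by Castelnuovo's criterion.

The Milnor fibres $B_i\subset S$ are rational homology balls, and $\pi_1(\partial B_i)\to\pi_1(B_i)$ is a surjection $\Z/e_i^2\to\Z/e_i$ \cite[Section 2]{Hac13}. So $\spz$ is an isometry over $\Q$. It preserves the canonical class because the family is $\Q$-Gorenstein. We have $\Cl(Y)=H_2(Y,\Z)=H_2(S,\bigcup B_i;\Z)$. By the exact sequence of the pair, a Weil divisor lifts to $S$ if its class in each local class group $H_1(\partial B_i)=\Z/e_i^2$ is divisible by $e_i$. For the type $\frac1{e_i^2}(1,k_ie_i-1)$, the divisor $D_{i-1}+D_i$ has local class $k_ie_i$. So every element of $\Lambda(Y)$ lifts.

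Finally, let $g=\gcd\{e_i\}$. By \ref{tsing}, all rays are congruent to $l_0$ modulo $g$. So $\det(l_0,-)$ defines a connected $\Z/g$-cover of the smooth locus of $Y$. Every homomorphism $\Z/e_i^2\to\Z/g$ factors through $\Z/e_i$, so this cover extends over each $B_i$ to a cover of $S$. As $S$ is simply connected, $g=1$. The index of the lattice generated by the rays divides every $e_i^2$, so it is $1$.
\end{proof}

\end{document}
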